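# Critical fluctuations in renewal models from the law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zamparo determined the sharp asymptotics of large fluctuations of extensive observables in a critical constrained pinning model with regularly varying gaps. We give a short proof of his theorem under the same hypotheses. The only limit theorems of probability that we use are the strong law of large numbers and the discrete renewal theorem. A halving argument shows that the law of large numbers supplies its own rate of convergence, with no truncation, moment inequality or exponential tilting. The theorem then reduces to computing the expected number of long gaps. The same proof applies to general sets and to Banach-valued rewards.

## 1. The theorem and earlier work

Let $p$ be a probability distribution on $\{1,2,\dots\}\cup\{\infty\}$, let $v$ be a real potential, and let $f$ be a reward function with values in $\mathbb R^d$. In the *constrained pinning model* $\mathbb P_t^c$, a sequence of positive integer *gaps* $(s_1,\dots,s_n)$, of any length and with sum $t$, has probability proportional to $\prod_i e^{v(s_i)}p(s_i)$. Its cumulative reward is $W_t=\sum_i f(s_i)$. Put
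$$
\ell=\limsup_{s\to\infty}\frac1s\ln\big(e^{v(s)}p(s)\big),\qquad p_o(s)=e^{v(s)-\ell s}p(s),\qquad \mu=\sum_{s\ge1}s\,p_o(s).
$$
The model is *critical* if $\ell$ is finite, $\sum_{s\ge1}p_o(s)=1$ and $\mu<\infty$.

**Theorem 1** (Zamparo [11, Theorem 2.1]). *Suppose that the model is critical and that $p_o(s)=L(s)s^{-\kappa-1}$, with $\kappa\ge1$ and $L$ slowly varying. Suppose that $f(s)/s\to r$ and that $\rho:=\mu^{-1}\sum_s f(s)p_o(s)$ differs from $r$. For $\alpha\in[0,1)$ let*
$$
\mathcal H_\alpha=\big\{w\in\mathbb R^d:(\rho-r)\cdot(w-(1-\alpha)r-\alpha\rho)\le0\big\}.
$$
*Then, with $\varepsilon_t=t^{1-\kappa}L(t)$,*
$$
\lim_{t\to\infty}\frac{\mathbb P_t^c[W_t/t\in\mathcal H_\alpha]}{\varepsilon_t}
=\frac1\mu\int_{1-\alpha}^1\frac{1-y}{y^{\kappa+1}}\,dy
=\frac1\mu\begin{cases}
\dfrac{\alpha}{1-\alpha}+\ln(1-\alpha),&\kappa=1,\\[2ex]
\dfrac{1+(\alpha\kappa-1)(1-\alpha)^{-\kappa}}{\kappa(\kappa-1)},&\kappa>1.
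\end{cases}
$$

The second equality is an elementary integration. Since $L$ is eventually positive, the support of $p$ contains all large integers. Aperiodicity is therefore automatic, and a limit along the support is an ordinary limit. So the hypotheses above are exactly those of [11].

### Earlier proofs

The only proof of the full theorem that I know of is the one in [11]. It treats the two bounds separately.

- The lower bound uses a second-order inclusion–exclusion inequality.
- The upper bound uses a two-parameter exponential tilt of a truncated gap distribution. Both parameters depend on $t$ and carry iterated-logarithm corrections (Lemma 3.3 and Appendix C there).
- Both bounds use a law of large numbers for the *constrained* model, quoted from [10].

For the number of renewals ($f\equiv1$), another route is to sum local large deviation estimates such as those of Denisov, Dieker and Shneer [2], where they apply. One could also replace the tilting step by a Fuk–Nagaev inequality [8]. These routes move the truncation and the exponential estimates into the cited result. The longest gap in these models is studied by Godrèche [5] and by Giacomin and Zamparo [4, Proposition 1.4].

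### What is new

Our contribution is a proof of Theorem 1 that needs none of the ingredients just listed. It treats all $\kappa\ge1$ and all $\alpha\in[0,1)$ together. There are two simplifications.

1. The only quantitative estimate, Lemma 2, follows from the qualitative law of large numbers by cutting the walk in half. Bounds of this type are classical [8], but I have not found this proof elsewhere.
2. A single pointwise inequality, (8), compares the event of interest with the number of long gaps, whose expectation is explicit. It gives both bounds at once.

Section 3 shows that the same argument extends the theorem from half-spaces of $\mathbb R^d$ to general sets in a Banach space.

The reduction in Step 1 is taken from [11], as is the guiding principle that one big gap causes the deviation. Restarting a walk at a first-passage time is the device behind the Hoffmann-Jørgensen inequality [6]. Zachary [9] combined this device with the law of large numbers in his proof of Veraverbeke's theorem.

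## 2. Proof of Theorem 1

From now on $S_1,S_2,\dots$ are independent with law $p_o$ under $\mathbb P$. Let
$$
R_t=\{S_1+\dots+S_n=t\text{ for some }n\ge0\},\qquad u_t=\mathbb P(R_t).
$$
On $R_t$, write $N$ for this value of $n$. Then $1\le N\le t$ if $t\ge1$.

Besides the strong law of large numbers, we use the following textbook facts.

- **The renewal theorem** [3, Chapter XIII]. Since $p_o$ is aperiodic with mean $\mu$, we have $u_t\to1/\mu$.
- **Slow variation** [1, Theorems 1.2.1 and 1.5.6]. As $t\to\infty$, $L(s)/L(t)\to1$ uniformly for $s/t$ in compact subsets of $(0,\infty)$. Also $L(s)/L(t)\le2(s/t)^{1/2}$ for $s\ge t$ and $t$ large.

For $x>0$ and bounded continuous $\varphi$, the second fact gives
$$
\frac{t}{\varepsilon_t}\sum_{s\ge xt}\varphi\Big(\frac st\Big)p_o(s)
=\frac1t\sum_{s\ge xt}\varphi\Big(\frac st\Big)\Big(\frac st\Big)^{-\kappa-1}\frac{L(s)}{L(t)}
\longrightarrow\int_x^\infty\frac{\varphi(y)}{y^{\kappa+1}}\,dy. \tag{1}
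$$
Indeed, the terms with $s/t\le M$ form a Riemann sum, and the others contribute $O(M^{-1/2})$. In particular, $t\,\mathbb P(S_1\ge xt)=O(\varepsilon_t)$ for every $x>0$.

### Step 1. A centred walk

When $\sum_i s_i=t$, we have $\prod_i e^{v(s_i)}p(s_i)=e^{\ell t}\prod_i p_o(s_i)$. Hence $\mathbb P_t^c$ is the law of $(S_1,\dots,S_N)$ given $R_t$. Define
$$
h(s)=\frac{(r-\rho)\cdot(f(s)-\rho s)}{\|r-\rho\|^2},\qquad X_i=h(S_i),\qquad Y_n=X_1+\dots+X_n,\qquad Y_0=0.
$$
Then $h(s)/s\to1$, so $|X_1|$ is at most a constant times $S_1$. By the definition of $\rho$, $\mathbb EX_1=0$.

Put $\beta=1-\alpha\in(0,1]$. The half-space $\mathcal H_\alpha$ is given by $(r-\rho)\cdot(w-\rho)\ge\beta\|r-\rho\|^2$. Therefore
$$
\mathbb P_t^c[W_t/t\in\mathcal H_\alpha]=\frac{\mathbb P(A_t)}{u_t},\qquad\text{where } A_t=R_t\cap\{Y_N\ge\beta t\}.
$$
Since $u_t\to1/\mu$, it remains to prove that
$$
\frac{\mathbb P(A_t)}{\varepsilon_t}\to J(\beta),\qquad\text{where } J(x)=\frac1{\mu^2}\int_x^\infty\frac{(1-y)_+}{y^{\kappa+1}}\,dy. \tag{2}
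$$

### Step 2. The law of large numbers supplies its own rate

Let $D(m,n)$ be the diameter of $\{Y_m,\dots,Y_n\}$. It is subadditive: $D(k,n)\le D(k,m)+D(m,n)$ for $k\le m\le n$. The strong law gives $\max_{n\le t}|Y_n|=o(t)$ almost surely, so
$$
a_t(\delta):=\mathbb P\big(D(0,t)>\delta t\big)\to0\qquad\text{for every }\delta>0. \tag{3}
$$
For $b>0$, let $\sigma(b)=\inf\{n\ge1:D(0,n)>b\}$. This is a stopping time, after which the walk starts afresh. Hence, with $\sigma=\sigma(b)$,
$$
\mathbb P\big(\sigma\le n,\ D(\sigma,\sigma+t)>c\big)=\mathbb P\big(D(0,n)>b\big)\,\mathbb P\big(D(0,t)>c\big). \tag{4}
$$

**Lemma 2.** *For every $\delta>0$, $a_t(\delta)=O(\varepsilon_t)$.*

*Proof.* Let $t\ge2$, $n=\lfloor t/2\rfloor$ and $n'=t-n$. Both $n$ and $n'$ lie in $[t/3,2t/3]$. If $D(0,t)>\delta t$, then $D(0,n)>\delta n$ or $D(n,t)>\delta n'$.

In the first case $\sigma=\sigma(\delta n)$ is at most $n$, and
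$$
\delta t<D(0,\sigma-1)+|X_\sigma|+D(\sigma,t)\le\tfrac23\delta t+|X_\sigma|+D(\sigma,\sigma+t).
$$
So one of the last two terms exceeds $\delta t/6$. By a union bound and (4), this case has probability at most
$$
n\,\mathbb P(|X_1|>\delta t/6)+a_n(\delta)\,a_t(\delta/6).
$$
Reversing the order of $X_1,\dots,X_t$ preserves their joint law and $D(0,t)$, and turns $D(n,t)$ into $D(0,n')$. The second case therefore obeys the same bound with $n'$ in place of $n$. Adding the two bounds,
$$
a_t(\delta)\le t\,\mathbb P(|X_1|>\delta t/6)+a_t(\delta/6)\,\big(a_n(\delta)+a_{n'}(\delta)\big).
$$

The first term is $O(\varepsilon_t)$ by (1), and $a_t(\delta/6)\to0$ by (3). Both $\varepsilon_n/\varepsilon_t$ and $\varepsilon_{n'}/\varepsilon_t$ tend to $2^{\kappa-1}$. Thus, for some $C$ and some large $t_0$, the ratios $c_t=a_t(\delta)/\varepsilon_t$ are defined for $t\ge t_0/3$ and satisfy
$$
c_t\le C+\tfrac14(c_n+c_{n'})\qquad(t\ge t_0).
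$$
Enlarge $C$ so that $c_t\le2C$ for $t_0/3\le t<t_0$. By induction, $c_t\le2C$ for all $t\ge t_0$. ∎

### Step 3. The expected number of long gaps

For $x>0$, let $K_t(x)=\#\{i\le N:S_i\ge xt\}$ on $R_t$, and let $K_t(x)=0$ off $R_t$. The gaps sum to $t$, so $K_t(x)\le1/x$.

For $m+s\le t$, the probability that $R_t$ occurs with a gap running from $m$ to $m+s$ is $u_m\,p_o(s)\,u_{t-s-m}$. Hence
$$
\mathbb EK_t(x)=\sum_{xt\le s\le t}p_o(s)\sum_{m=0}^{t-s}u_mu_{t-s-m}.
$$
The inner sum differs from $(t-s)/\mu^2$ by at most $1+2\sum_{m\le t}|u_m-1/\mu|$, which is $o(t)$ by the renewal theorem. The total error is thus $o(t)\,\mathbb P(S_1\ge xt)=o(\varepsilon_t)$. Applying (1) with $\varphi(y)=(1-y)_+$ gives
$$
\frac{\mathbb EK_t(x)}{\varepsilon_t}\to J(x)\qquad\text{for every }x>0. \tag{5}
$$

### Step 4. One gap carries the deviation

Fix $0<\delta<\beta/3$. Since $h(s)/s\to1$, we may take $t$ so large that $|h(s)-s|\le\delta t$ for all $s\le t$. Let $\sigma=\sigma(\delta t)$, and consider the event that the walk deviates twice:
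$$
B_t=\{\sigma\le t,\ D(\sigma,\sigma+t)>\delta t\}.
$$
By (4), (3) and Lemma 2,
$$
\mathbb P(B_t)=a_t(\delta)^2=o(\varepsilon_t). \tag{6}
$$

On $R_t\setminus B_t$, put $j=\min(\sigma,N)$. Then $D(0,j-1)\le\delta t$, because $j-1<\sigma$. Also $D(j,N)\le\delta t$, because either $j=N$, or $j=\sigma<N\le t$ and $B_t$ fails. Therefore
$$
|Y_N-X_j|\le2\delta t,\qquad |X_i|\le\delta t\quad\text{for all }i\le N,\ i\ne j. \tag{7}
$$
It follows that $|Y_N-S_j|\le3\delta t$, and that every gap other than $S_j$ is at most $2\delta t$.

So on $R_t\setminus B_t$, if $Y_N\ge\beta t$ then $S_j\ge(\beta-3\delta)t$. Conversely, a gap of length at least $(\beta+3\delta)t$ can only be $S_j$, and it forces $Y_N\ge\beta t$. This proves, on $R_t\setminus B_t$, that
$$
K_t(\beta+3\delta)-\beta^{-1}\mathbf 1_{B_t}\ \le\ \mathbf 1_{A_t}\ \le\ K_t(\beta-3\delta)+\mathbf 1_{B_t}. \tag{8}
$$
These inequalities hold trivially off $R_t$, and they hold on $B_t$ because $K_t(x)\le1/x$. Taking expectations and using (5) and (6),
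$$
J(\beta+3\delta)\le\liminf_{t\to\infty}\frac{\mathbb P(A_t)}{\varepsilon_t}\le\limsup_{t\to\infty}\frac{\mathbb P(A_t)}{\varepsilon_t}\le J(\beta-3\delta).
$$
Since $J$ is continuous on $(0,\infty)$, letting $\delta\downarrow0$ proves (2), and hence Theorem 1. ∎

## 3. General sets and Banach-valued rewards

Step 2 uses only the triangle inequality and the strong law, so there is no need to project the rewards onto a line. This gives the following extension, of which Theorem 1 is the case $G=\mathcal H_\alpha$.

**Theorem 3.** *Keep the assumptions of Theorem 1 on the model. Let $f$ take values in a Banach space, with $f(s)/s\to r$ in norm. Define $\rho$ as before, and put $w(y)=\rho+y(r-\rho)$. Let $G$ be a Borel set such that $\rho\notin\overline G$ and $\{y\in[0,1]:w(y)\in\partial G\}$ has Lebesgue measure zero. Then*
$$
\lim_{t\to\infty}\frac{\mathbb P_t^c[W_t/t\in G]}{\varepsilon_t}=\frac1\mu\int_0^1\mathbf 1_G(w(y))\,\frac{1-y}{y^{\kappa+1}}\,dy.
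$$

*Proof.* Take $X_i=f(S_i)-\rho S_i$, so that $W_t/t=\rho+Y_N/t$ on $R_t$. The $X_i$ are centred, have integrable norm, and lie in a separable closed subspace. Under these conditions $\|Y_n\|/n\to0$ almost surely, by Mourier's strong law [7, Chapter 7]. So Step 2, (6) and (7) hold word for word, with norms in place of absolute values.

Fix $0<3\delta<\operatorname{dist}(\rho,G)$. For large $t$, we have $\|f(s)-rs\|\le\delta t$ for all $s\le t$. On $R_t\setminus B_t$, (7) then gives
$$
\|W_t/t-w(S_j/t)\|\le3\delta,\qquad \|w(S_i/t)-\rho\|\le2\delta\quad\text{for all } i\le N,\ i\ne j.
$$
Define
$$
I^-=\{y\in[0,1]:\operatorname{dist}(w(y),G^c)>3\delta\},\qquad I^+=\{y\in[0,1]:\operatorname{dist}(w(y),G)\le3\delta\}.
$$
Both sets lie in $[x,1]$ for some $x\in(0,1)$. In that interval, $I^-$ is relatively open and $I^+$ is closed. Let $K_t[I]$ count the gaps with $S_i/t\in I$ on $R_t$, and let it be zero off $R_t$. Exactly as in (8),
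$$
K_t[I^-]-x^{-1}\mathbf 1_{B_t}\ \le\ \mathbf 1_{R_t\cap\{W_t/t\in G\}}\ \le\ K_t[I^+]+\mathbf 1_{B_t}.
$$
By (5), the measures $\mathbb EK_t[\,\cdot\,]/\varepsilon_t$ converge weakly on $[x,1]$ to $\nu(dy)=\mu^{-2}(1-y)y^{-\kappa-1}dy$. By (6) and the portmanteau theorem, every limit point of $\mathbb P(R_t\cap\{W_t/t\in G\})/\varepsilon_t$ lies between $\nu(I^-)$ and $\nu(I^+)$.

As $\delta\downarrow0$, the set $I^-$ increases to the preimage under $w$ of the interior of $G$, and $I^+$ decreases to the preimage of $\overline G$. These two subsets of $[0,1]$ differ by a null set, so both bounds tend to $\nu\{y\in[0,1]:w(y)\in G\}$. Dividing by $u_t\to1/\mu$ completes the proof. ∎
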